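# Closed-Form Transverse Magnetoresistance of Heterojunctions in Parallel Magnetic Fields, and the Sign of Its Anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heterojunction in a strong parallel magnetic field $B_\parallel$ shows a positive magnetoresistance in a weak perpendicular field $B_\perp$. Heisz and Zaremba explained this effect by solving the Boltzmann equation numerically with zero-field screening. We solve the problem analytically in the limit of a large spacer, for arbitrary $B_\parallel$ and any number of occupied subbands, with screening evaluated in the actual parallel field. The resistivity tensor depends on the electronic structure only through the Fermi contours and their derivative with respect to density. The relative error is of first order in the inverse spacer width, uniformly in $B_\perp$. For any spacer and one subband, we also derive the leading magnetoresistance, of order $B_\parallel^2$, and its leading dependence on current direction, of order $B_\parallel^4$. The latter gives a criterion for the sign of the anisotropy, on which calculation and experiment have disagreed. In a triangular-well model of GaAs, donors alone give the calculated sign, while charges on the substrate side can give the observed one.

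## I. Introduction

A magnetic field in the plane of a two-dimensional electron gas pushes each electronic state toward or away from the interface, according to its direction of motion. This deforms the Fermi contour and makes the scattering vary around it. A small perpendicular component then raises the resistance, as observed by Englert et al. [1], Leadley et al. [2] and Středa et al. [3].

The most complete theory of this effect known to us is that of Heisz and Zaremba [4]. They combined self-consistent subbands with scattering by remote donors and solved the Boltzmann equation numerically for model samples. They identified the main cause as the varying distance of the states from the donors.

Their calculation used the screening of the $B_\parallel=0$ system and left two disagreements with experiment. The calculated magnetoresistance was larger for current along ${\bf B}_\parallel$ than across it, over a range of parameters, whereas Ref. [3] found the reverse. It also saturated, whereas measured curves tend to pass through a maximum. We take these descriptions of the data from Ref. [4].

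Later work has treated orbital [5] and spin [6] effects in a purely parallel field, and Tarasenko [7] derived the part of the scattering rate linear in $B_\parallel$. The description of small-angle scattering as diffusion on a Fermi surface is much older [8]. Its anisotropic form has been studied for the cuprates by expansion and numerically [9]. These studies do not give the resistivity of a self-consistent heterojunction in a tilted field.

Here we obtain that resistivity in closed form for remote impurities, Eq. (13), and bound its error. We then derive the magnitude, line shape and anisotropy of the magnetoresistance at weak $B_\parallel$ for a general scattering kernel, Eqs. (21) and (22). The solution also shows that, for very remote donors and one Fermi contour, the parallel field cannot lower the direction-averaged conductivity. This is opposite to the trend computed in Ref. [4].

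As in Ref. [4], we use zero temperature, spin degeneracy, Born scattering and a semiclassical treatment of $B_\perp$. The subbands are those of Hartree theory, and screening is treated in the random phase approximation (RPA). For illustration we use Sample 1 of Ref. [4], with electron density $n=3.5\times10^{11}\,{\rm cm^{-2}}$ and acceptor density $n_A=1.03\times10^{11}\,{\rm cm^{-2}}$. All numbers we give are evaluations of the formulas below.

## II. Theory

### A. Boltzmann Transport Theory

Let ${\bf B}_\parallel$ lie along $x$. Each subband has energy $\hbar^2k_x^2/2m^*+\epsilon(k_y)$, so each Fermi contour has the form $k_x^2=W(k_y)$. We exclude the special fields at which a contour appears or splits. The contours are then disjoint smooth closed curves on which the speed $v$ is nonzero.

Let $l$ be counterclockwise arc length and ${\bf u}={\bf v}/v$ the outward normal. Write $\langle f,h\rangle=\oint f^*h\,dl$, summed over contours. Then

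$$
u_x=\partial_lk_y,\qquad u_y=-\partial_lk_x,\qquad \langle u_i,k_j\rangle=A\delta_{ij},\qquad A=2\pi^2n. \tag{1}
$$

Write the distribution as $f^0-(\partial f^0/\partial E)\xi$. After division by $v$, the linearized Boltzmann equation in SI units is

$$
(C+b\,\partial_l)\xi={\bf F}\cdot{\bf u},\qquad b=eB_\perp/\hbar,\qquad {\bf F}=-e{\bf E}, \tag{2}
$$

where

$$
C\xi(l)=\oint K(l,l')[\xi(l)-\xi(l')]\,dl',\qquad K=\frac{\overline{|V_{{\bf kk}'}|^2}}{2\pi\hbar^2vv'} . \tag{3}
$$

Here $\overline{|V_{{\bf kk}'}|^2}$ is the mean squared matrix element multiplied by the sample area. We assume that the symmetric kernel $K$ is continuous, is positive on the diagonal, and connects all the contours. Then $C$ is bounded, and is positive with bounded inverse on functions of zero mean.

The current density is $-(e/2\pi^2\hbar){\bf J}$, with ${\bf J}=\langle{\bf u},\xi\rangle$. If ${\bf F}=R{\bf J}$, the resistivity is therefore $\rho=\rho_QR$, where $\rho_Q=2\pi^2\hbar/e^2$.

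We find $R$ by a projection of the kind used in memory-function theory [10]. Let $Q$ project onto functions orthogonal to $1$, $u_x$ and $u_y$. By (1), up to a constant,

$$
\xi={\bf J}\cdot{\bf k}/A+\psi,\qquad Q\psi=\psi .
$$

The operator $b\partial_l$ turns the first term into $(b/A)(J_yu_x-J_xu_y)$. This gives the ordinary Hall tensor $\rho^H$, with $\rho^H_{xy}=-\rho^H_{yx}=B_\perp/ne$.

Applying $Q$ to (2) gives $(C_Q+bQ\partial_lQ)\psi=-QC\,{\bf J}\cdot{\bf k}/A$, where $C_Q=QCQ$. Next take the product of (2) with $k_i$. Since $\langle k_i,\partial_l\psi\rangle=0$ by (1), we obtain

$$
\rho_{ij}-\rho^H_{ij}=\frac{\rho_Q}{A^2}\Big[\langle k_i,Ck_j\rangle-\big\langle QCk_i,(C_Q+bQ\partial_lQ)^{-1}QCk_j\big\rangle\Big]. \tag{4}
$$

The operator $Q\partial_lQ$ differs from $\partial_l$ by bounded terms of finite rank. Hence $T=-iC_Q^{-1/2}Q\partial_lQ\,C_Q^{-1/2}$ is self-adjoint, and the inverse in (4) equals $C_Q^{-1/2}(1+ibT)^{-1}C_Q^{-1/2}$. The diagonal elements of $\rho$ are real, so the spectral theorem gives

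$$
\delta\rho_{ii}\equiv\rho_{ii}(B_\perp)-\rho_{ii}(0)=\int\frac{b^2x^2}{1+b^2x^2}\,d\Pi_i(x), \tag{5}
$$

with $\Pi_i$ a finite positive measure. Thus the resistivity is nondecreasing in $|B_\perp|$ and saturates. Positivity and monotonicity results of this type go back to Kohler and Wannier [11].

The subtracted quadratic form in (4) is nonnegative for the same reason. This gives a bound needed later:

$$
\langle\xi,C\xi\rangle={\bf J}\cdot R{\bf J}\le A^{-2}\langle{\bf J}\cdot{\bf k},C\,{\bf J}\cdot{\bf k}\rangle . \tag{6}
$$

### B. Evaluation of the Scattering Elements

Let the electrons occupy $0<z<z_0$, a slab that includes their penetration into the barrier. Place uncorrelated donors of areal density $n_D$ at $z=-s$. Write the in-plane Fourier transform of the screened potential energy of one donor as $e^{-qs}\Phi(z,{\bf q})$.

With permittivity $\kappa$, the RPA equations are

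$$
\Phi''-q^2\Phi=\frac{e^2}{\kappa}\chi_{\bf q}\Phi,\qquad (\Phi'-q\Phi)\big|_{0}=\frac{e^2}{\kappa},\qquad(\Phi'+q\Phi)\big|_{z_0}=0 . \tag{7}
$$

The induced density is $-\chi_{\bf q}\Phi$. The nonnegative operator $\chi_{\bf q}$ is the static independent-particle response in the actual parallel field, including all subbands. It is even in ${\bf q}$. It is also smooth near ${\bf q}=0$, because $v\neq0$ on the contours.

The quadratic form associated with (7) is

$$
\int(\Phi'^2+q^2\Phi^2)\,dz+q\,[\Phi(0)^2+\Phi(z_0)^2]+\frac{e^2}{\kappa}\int\Phi\,\chi_{\bf q}\Phi\,dz .
$$

It remains coercive at $q=0$. The gradient term controls everything except a constant, and on a constant the last term is proportional to the density of states. Regular perturbation theory therefore gives

$$
\Phi=\Phi_0(z)+q\,\Phi_1(z)+O(q^2).
$$

We can identify $\Phi_0$ without calculating $\chi_0$. The self-consistent Hartree potential $V(z)$ obeys Poisson's equation with $V'(0)=e^2(n+n_A)/\kappa$ and with $V'(z_0)$ fixed by the acceptors. The electron density depends on $V$ only through $V-\mu$, where $\mu$ is the chemical potential. Differentiating these equations with respect to $n$, at fixed $n_A$ and $B_\parallel$, gives exactly (7) at $q=0$. By uniqueness, $\Phi_0=\partial(V-\mu)/\partial n$.

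The Hellmann–Feynman theorem now yields

$$
\langle{\bf k}|\Phi_0|{\bf k}\rangle=\frac{\partial(E_{\bf k}-\mu)}{\partial n}=-\hbar v\,g(l),\qquad \oint g\,dl=2\pi^2 . \tag{8}
$$

Here $g\,dn$ is the outward normal displacement of the self-consistent Fermi contour when the density rises by $dn$. It is measured in a fixed gauge and includes any translation of the contour. The second relation follows from $A=2\pi^2n$.

Equation (8) is a momentum-resolved form of the perfect-screening sum rule. The underlying idea, that smooth donor fluctuations act as local density changes, is familiar from the half-filled Landau level [12].

For charges beyond $z_0$, on the substrate side, the source in (7) moves to the other boundary. The same argument applies with $n+n_A$ held fixed. We label sheets of charge by $j$ and their displacement functions by $g_j$.

### C. Solution for Remote Impurities

We take $s$ large at fixed electronic structure. For one sheet, $K=(n_D/2\pi)e^{-2qs}M(l,l')$, where $M$ is bounded, symmetric and independent of $s$. The velocities in (3) and (8) cancel, leaving

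$$
M(l,l+x)=g^2(l+x/2)+|x|M_1(l)+O(x^2).
$$

On one contour $q=|x|+O(|x|^3)$. Distant points and other contours contribute exponentially little. Expand a smooth function $h(l+x)$ in (3). Odd terms integrate to zero and $\int x^2e^{-2s|x|}dx=1/2s^3$, so

$$
Ch=C_0h+O(s^{-4}),\qquad C_0=-\partial_lD\,\partial_l, \tag{9}
$$

$$
D(l)=\sum_j\Lambda_jg_j^2(l),\qquad\Lambda_j=\frac{n_j}{8\pi s_j^3}. \tag{10}
$$

The remainder is controlled by $h$ and its first three derivatives. In (10) we have added independent sheets of densities $n_j$, at distances $s_j$ proportional to $s$. We assume $D>0$ on every contour.

On contour $\nu$, define a constant $b_\nu$ and an angle $\varphi$ by

$$
b_\nu=2\pi\Big/\oint_\nu\frac{dl}{D},\qquad\varphi=b_\nu\int_0^l\frac{dl'}{D}, \tag{11}
$$

starting from the point of largest $k_y$. Expand the contour itself in this angle, as in Hurwitz's treatment of closed curves. Reflection symmetry in $k_x$ gives

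$$
k_x=-\sum_{m\ge1}X_{\nu m}\sin m\varphi,\qquad k_y=Y_{\nu0}+\sum_{m\ge1}Y_{\nu m}\cos m\varphi . \tag{12}
$$

Replace $C$ by $C_0$ in (2) and multiply by $dl/d\varphi$. The resulting equation has constant coefficients:

$$
(-b_\nu\partial_\varphi^2+b\,\partial_\varphi)\xi=\sum_mm\,(F_yX_{\nu m}\cos m\varphi-F_xY_{\nu m}\sin m\varphi).
$$

Each source harmonic $e^{\pm im\varphi}$ is simply divided by $m^2b_\nu\pm imb$. Inserting the solution in $J_x=\oint\xi\,dk_y$ and $J_y=-\oint\xi\,dk_x$ gives our main result:

$$
\boxed{\;\sigma=\frac{e^2}{2\pi\hbar}\sum_\nu\sum_{m\ge1}\frac{1}{m^2b_\nu^2+b^2}
\begin{pmatrix}m^2b_\nu Y_{\nu m}^2&-mb\,X_{\nu m}Y_{\nu m}\\[2pt] mb\,X_{\nu m}Y_{\nu m}&m^2b_\nu X_{\nu m}^2\end{pmatrix}\;} \tag{13}
$$

No expansion in $B_\parallel$ has been made, and the contours need not be convex. For one subband at $B_\parallel=0$ we have $g=\pi/k_F$, and only $m=1$ survives. Equation (13) is then the Drude formula with the standard remote-donor rate $1/\tau=\pi\hbar n_D/[8m^*(k_Fs)^3]$.

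It remains to show that the error in (9) does not grow with $B_\perp$. Let $R_0$ correspond to (13). Let $\xi$ solve the full equation at field $b$ with unit current ${\bf J}$. Let $\xi_0$ solve the diffusion equation at field $-b$ with unit current ${\bf J}_0$ and no constant Fourier terms. Since $R_0(-b)=R_0(b)^T$, integration by parts gives

$$
{\bf J}_0\cdot(R-R_0){\bf J}=\langle(C-C_0)\xi_0,\xi\rangle . \tag{14}
$$

We bound the two functions in turn.

First, (13) is $s^3$ times a matrix function of $bs^3$. That function is always invertible and approaches the Hall form at infinity. The force driving $\xi_0$ is therefore $O(s^{-3}+|b|)$. The Fourier coefficients of $\xi_0$ are then bounded by a constant times $|X_{\nu m}|+|Y_{\nu m}|$. The contours are smooth, so $\xi_0$ and its first three derivatives are bounded uniformly in $s$ and $b$.

Second, $K(l,l+x)$ exceeds a positive constant for $|x|<1/s$ when $s$ is large. For every nonzero Fourier wave number $p$ of a contour,

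$$
\int_{-1/s}^{1/s}(1-\cos px)\,dx\ge{\rm const}\cdot s^{-3}.
$$

Hence $\langle\xi,C\xi\rangle\ge{\rm const}\cdot s^{-3}\|\xi-\bar\xi\|^2$, where $\bar\xi$ is the mean on each contour. Equations (6) and (9) give $\langle\xi,C\xi\rangle=O(s^{-3})$. Thus $\|\xi-\bar\xi\|$ is uniformly bounded.

The intracontour part of $(C-C_0)\xi_0$ is $O(s^{-4})$ and has zero mean on each contour. It therefore contributes $O(s^{-4})$ to (14). The intercontour part $C_I$ contributes at most $\langle\xi_0,C_I\xi_0\rangle^{1/2}\langle\xi,C\xi\rangle^{1/2}$, which is exponentially small. We conclude that

$$
\sup_{B_\perp}\|R-R_0\|=O(s^{-4}). \tag{15}
$$

The diagonal resistivities are of order $s^{-3}$, so their relative error is $O(1/s)$ at all $B_\perp$. The constant depends on the layer thickness, the screening length and the geometry of the contours.

### D. Expansion in the Parallel Field

We now return to a general kernel, with no restriction on the spacer, and take one occupied subband. We assume that the system is isotropic in the plane apart from ${\bf B}_\parallel$, and that the kernel on the contour can be expanded in the components of ${\bf B}_\parallel$.

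Let $\omega=eB_\parallel/m^*$, and let $\bar z$ be the centroid of the zero-field subband. Define its polarizabilities $\alpha$ and $\beta$ by the displacement $\alpha f+\beta f^2/2$ under a uniform force $f$, with the confining potential held fixed.

The magnetic term in the Hamiltonian is $(\hbar k_y-m^*\omega z)^2/2m^*$. Expanded about $\bar z$, it supplies a force $f=\hbar\omega p$, where $p=k_y-k_c$ and $k_c=eB_\parallel\bar z/\hbar+O(B_\parallel^3)$. The corresponding energy shift is $-\alpha f^2/2-\beta f^3/6$. The term quadratic in $z-\bar z$, and the $O(B_\parallel^2)$ change in the Hartree potential, affect only $k_c$ and a constant through third order. Therefore

$$
W=W_0-(1-\eta)p^2+\gamma p^3+O(B_\parallel^4),\qquad\eta=m^*\omega^2\alpha,\qquad\gamma=\tfrac13m^*\hbar\omega^3\beta, \tag{16}
$$

with $W_0=k_F^2+O(B_\parallel^2)$ and $k_F^2=2\pi n$.

Factoring out the two zeros of $W$ gives, with errors $O(B_\parallel^4)$,

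$$
k_x=-k_1\big(\sin t+\tfrac12\zeta\sin2t\big),\qquad k_y={\rm const}+k_2\cos t, \tag{17}
$$

where $k_1^2/k_2^2=1-\eta$ and $\zeta=-\gamma k_F/2$.

Define $C_{mm'}=\langle e^{imt},Ce^{im't}\rangle/2\pi$. These elements are real and symmetric, and $C_{-m,-m'}=C_{mm'}$. At $B_\parallel=0$ the matrix is diagonal, with $C_{mm}=m^*/\hbar\tau_m$. Here $\tau_m$ is the relaxation time of the $m$th angular harmonic.

In $k_y-ik_x$, the coefficient of $e^{i(1+j)t}$ contains only the powers $|j|,|j|+2,\dots$ of $B_\parallel$. When $t$ is measured from a fixed laboratory axis, the parametrization (17) is therefore polynomial in the vector ${\bf B}_\parallel$ through third order. By rotational invariance, each power of this vector changes the angular index by at most one. Consequently

$$
C_{mm'}=O\big(B_\parallel^{\min(|m-m'|,\,4)}\big). \tag{18}
$$

Equation (4) may be evaluated in any basis of the functions carrying no current, taken modulo constants. The condition is $\oint\psi\,d{\bf k}=0$. Through third order, (17) gives the basis

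$$
e^{\pm2it}-\zeta\cos t,\qquad e^{imt}\quad(|m|\ge3).
$$

In this basis $b\partial_l$ has diagonal elements $imb$ and no others. By (18), $C$ couples positive to negative $m$ only at fourth order. The two sectors give complex conjugate contributions.

Let $\Gamma(b)$ be the symmetric matrix of $C+b\partial_l$ in the sector $m\ge2$. Up to constant factors, the vectors representing $Ck_x$ and $Ck_y$ are, through third order,

$$
\begin{aligned}
P^x_m&=C_{m1}+\delta_{m2}\big(-C_{2,-1}+\tfrac12\zeta C_{22}\big),\\
P^y_m&=C_{m1}+\delta_{m2}\big(C_{2,-1}-\zeta C_{11}\big).
\end{aligned} \tag{19}
$$

Both are $O(B_\parallel)$. With $\rho_0=m^*/ne^2\tau_1$, Eq. (4) becomes, at fixed $B_\perp$,

$$
\frac{\delta\rho_{xx}}{\rho_0}=\frac{\hbar\tau_1k_1^2}{m^*k_F^2}\,{\rm Re}\,(P^x)^T\big[\Gamma(0)^{-1}-\Gamma(b)^{-1}\big]P^x+O(B_\parallel^5). \tag{20}
$$

The expression for $\delta\rho_{yy}$ has $k_2$ and $P^y$ in place of $k_1$ and $P^x$. Odd orders vanish, because reversing ${\bf B}_\parallel$ is a rotation by $\pi$.

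At lowest order only $P_2=C_{21}$ contributes, and $\Gamma_{22}=C_{22}+2ib$. For either direction of current,

$$
\frac{\delta\rho_{ii}}{\rho_0}=\frac{C_{21}^2}{C_{11}C_{22}}\,{\cal L}+O(B_\parallel^4),\qquad{\cal L}=\frac{(2\omega_c\tau_2)^2}{1+(2\omega_c\tau_2)^2}, \tag{21}
$$

where $\omega_c=eB_\perp/m^*$.

To find the anisotropy, write the difference of the two quadratic forms as the bilinear form in $P^x-P^y$ and $P^x+P^y$. The first vector is of third order and has only an $m=2$ component. The second is $2C_{21}\delta_{m2}+O(B_\parallel^2)$. Including the difference $k_1^2-k_2^2\simeq-\eta k_F^2$ of the prefactors gives

$$
\boxed{\;\frac{\delta\rho_{xx}-\delta\rho_{yy}}{\rho_0}=\frac{C_{21}\,C_*}{C_{11}C_{22}}\,{\cal L}+O(B_\parallel^6)\;} \tag{22}
$$

with

$$
C_*=-4C_{2,-1}+\zeta(C_{22}+2C_{11})-\eta C_{21}.
$$

## III. Results and Discussion

We begin with the size of the effect. For a single contour at any $B_\parallel$, the limits of (13) are

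$$
\rho_{xx}(0)=\rho_Q\Big[\oint\frac{(k_y-Y_0)^2}{D}\,dl\Big]^{-1},\qquad\rho_{xx}(\infty)=\frac{\rho_Q}{A^2}\oint Du_y^2\,dl . \tag{23}
$$

For $\rho_{yy}$, replace $k_y-Y_0$ by $k_x$ and $u_y$ by $u_x$. The saturated magnetoresistance computed numerically in Ref. [4] thus has the large-spacer value

$$
\frac{\rho_{xx}(\infty)-\rho_{xx}(0)}{\rho_{xx}(0)}=\frac{\sum m^2X_m^2\,\sum Y_m^2}{\big(\sum mX_mY_m\big)^2}-1 . \tag{24}
$$

The value for $\rho_{yy}$ follows by exchanging $X$ and $Y$, so comparing the two fixes the anisotropy at any parallel field. When all the charges lie on one side, $\Lambda$ cancels from (24). The only input is then the Fermi contour at two neighbouring densities.

To make the weak-field results explicit, put $G=[4W+(dW/dk_y)^2]^{1/2}$ and $c=\cos t$. Let a dot denote the density derivative appropriate to a given sheet. Then $g=\dot W/G$, and (16) and (17) give

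$$
\frac{dl}{dt}\propto\frac{G}{1+\zeta c},\qquad G^2\propto1-\eta c^2+4\zeta c^3,
$$

$$
\dot W\propto1+ac+n\dot\eta\,c^2+nk_F\dot\gamma\,c^3,\qquad a=\frac{k_F\,eB_\parallel}{\pi\hbar}\,\dot{\bar z}. \tag{25}
$$

Each coefficient is shown to its leading order.

Let $[\cdots]$ denote an average over sheets with weights proportional to $\Lambda_j$. Then $[\dot W^2]\propto1+d_1c+d_2c^2+d_3c^3$, where

$$
d_1=2[a],\qquad d_2=[a^2+2n\dot\eta],\qquad d_3=2[nk_F\dot\gamma+an\dot\eta].
$$

It follows that

$$
D\,\frac{dt}{dl}\propto1+(d_1+\zeta)c+\big(d_2+\tfrac32\eta\big)c^2+\big(d_3+\tfrac32\eta d_1-6\zeta\big)c^3 .
$$

For $C_0$, the element $C_{mm'}$ is $mm'$ times the Fourier coefficient of this function with index $m-m'$. In units of $C_{11}$, to leading order,

$$
C_{22}=4,\qquad C_{21}=d_1,\qquad C_{1,-1}=-\tfrac14\big(d_2+\tfrac32\eta\big),\qquad C_*=d_3+\tfrac12\eta d_1 . \tag{26}
$$

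For donors alone, (21) becomes

$$
\frac{\delta\rho}{\rho_0}=\frac{2n}{\pi}\Big(\frac{eB_\parallel}{\hbar}\frac{\partial\bar z}{\partial n}\Big)^2\frac{(\omega_c\tau_1)^2}{4+(\omega_c\tau_1)^2}+O(B_\parallel^4). \tag{27}
$$

The amplitude is $a^2$, and it measures how fast the layer moves as its density changes. Half of the rise occurs at $\omega_c\tau_1=2$. The deformation of the contour does not enter at this order, which supports the conclusion of Ref. [4] that displacement of the wave functions dominates.

As a check, take a circular contour with $g\propto1+a\cos t$ and $|a|<1$. The integrals (23) are elementary and give, in both directions,

$$
\delta\rho(\infty)/\rho_0=\tfrac34a^2+\tfrac12\big(1-\sqrt{1-a^2}\big).
$$

This begins with $a^2$, as (27) requires. It is also isotropic, as (22) and (26) require when $\eta=d_3=0$.

We turn to the sign of the anisotropy. At fixed electronic structure, both $C_{21}$ and $C_*$ are linear in the concentrations of independent scatterers. Suppose two species have opposite signs of $C_{21}$, meaning that they scatter most strongly on opposite sides of the contour. Then $C_{21}$ vanishes at some mixing ratio, and (22) changes sign there unless $C_*$ vanishes at the same ratio.

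This conclusion holds for scatterers of any range. It also survives dividing each $\delta\rho_{ii}$ by its own $\rho_{ii}(0)$, since that adds only a term proportional to $C_{21}^2$.

For an explicit example we use the triangular-well approximation [13], with the mean confining force ${\cal F}=e^2(n_A+n/2)/\kappa$. In this model

$$
E_0=2.338\Big(\frac{\hbar^2{\cal F}^2}{2m^*}\Big)^{1/3},\qquad\bar z=\frac{2E_0}{3{\cal F}},\qquad\alpha=\frac{\bar z}{3{\cal F}},\qquad\beta=\frac{4\bar z}{9{\cal F}^2}.
$$

Define $\lambda=n/(n+2n_A)$ and $r=\hbar^2k_F^2/2m^*E_0$. For donors $n\dot{\cal F}/{\cal F}=\lambda$, which gives

$$
a=a_D=-\frac{2\lambda eB_\parallel\bar z}{3\hbar k_F},\qquad n\dot\eta=-\tfrac43\lambda\eta,\qquad nk_F\dot\gamma=\tfrac{14}{3}r\eta a_D .
$$

All three change sign for charges on the substrate side.

Let remote substrate-side charges supply a fraction $w$ of the zero-field resistivity, and put $\theta=1-2w$. Equations (22) and (26) give

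$$
\frac{\delta\rho_{xx}-\delta\rho_{yy}}{\rho_0}=\frac{a_D^2\eta}{6}\,\theta\,\big\{(28r+3)\theta-8\lambda\big\}\,{\cal L}+O(B_\parallel^6). \tag{28}
$$

At $B_\perp=0$, the anisotropy at second order comes only from the first term of (4). Using $a_D^2=4\lambda^2\eta/9r$, we find

$$
\frac{\rho_{xx}(0)}{\rho_{yy}(0)}-1\simeq-\eta-\frac{2C_{1,-1}}{C_{11}}=\eta\Big(\frac{2\lambda^2}{9r}-\frac{4\lambda\theta}{3}-\frac14\Big). \tag{29}
$$

For donors alone, (28) is positive when $28r+3>8\lambda$. Write $r=r_1\lambda^{2/3}$, where $r_1\propto n^{1/3}$ is the value at $n_A=0$. Since $\lambda\le1$, the inequality holds for every acceptor density once $r_1>5/28$. In GaAs ($m^*=0.067m_e$, $\kappa=12.9\,\epsilon_0$), any $n\ge5\times10^{10}\,{\rm cm^{-2}}$ suffices. Within this model, the sign found in Ref. [4] cannot be changed by adjusting $n$ or $n_A$ in that range.

For Sample 1, $\bar z=8.2$ nm, $\lambda=0.63$ and $r=0.26$. At 5 T, Eq. (27) gives a saturated magnetoresistance of about 3%. Equation (28) makes $\delta\rho_{xx}$ about 4% larger than $\delta\rho_{yy}$, consistent with the slight excess reported in Ref. [4]. The comparison is only indicative, since that calculation used a finite spacer.

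With charges on both sides, (28) is negative precisely when

$$
0<1-2w<\frac{8\lambda}{28r+3}. \tag{30}
$$

For Sample 1 this means $0.26\lesssim w<0.5$. Equation (29) gives $\rho_{yy}(0)>\rho_{xx}(0)$ for $w\lesssim0.45$. Both experimental orderings therefore occur together for $0.26\lesssim w\lesssim0.45$.

The leading magnetoresistance in this range is reduced by the factor $\theta^2$. A reversal of this origin should thus come with a smaller amplitude than (27) predicts. Scattering from the substrate side was absent from Ref. [4]. We have shown that it can reverse the sign, but not that it did so in the sample of Ref. [3].

We next consider the parallel field alone. Take a single contour, donors only, and $g>0$. With ${\bf k}_0=(0,Y_0)$, Eq. (23) gives

$$
\sigma_{xx}+\sigma_{yy}=\frac{1}{\rho_Q\Lambda}\oint\frac{|{\bf k}-{\bf k}_0|^2}{g^2}\,dl .
$$

Hölder's inequality and the sum rule (8) imply

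$$
\Big(\oint|{\bf k}-{\bf k}_0|^{2/3}dl\Big)^3\le(2\pi^2)^2\oint\frac{|{\bf k}-{\bf k}_0|^2}{g^2}\,dl .
$$

We now use a theorem of Csató [14]. For a bounded open plane set of area $\pi k_F^2$ with piecewise $C^1$ boundary, any point ${\bf k}_0$ and any $p\ge0$, it states that

$$
\oint|{\bf k}-{\bf k}_0|^p\,dl\ge2\pi k_F^{p+1}.
$$

Taking $p=2/3$ gives, at $B_\perp=0$ and arbitrary $B_\parallel$,

$$
\frac{\sigma_{xx}+\sigma_{yy}}{2}\ge\frac{k_F^5}{\pi\rho_Q\Lambda}=\frac1{\rho_0}. \tag{31}
$$

In the large-spacer limit, the parallel field therefore cannot raise both resistivities.

The decrease is explicit at weak field. By (23), $\rho_{xx}(\infty)+\rho_{yy}(\infty)\propto\oint g^2dl$. The perimeter is unchanged at second order and $\oint g\,dl$ is fixed, so this integral rises by the fraction $a^2/2$. Subtracting the magnetoresistance $a^2$ leaves

$$
\tfrac12\big\{\rho_{xx}(0)+\rho_{yy}(0)\big\}=\rho_0\big(1-\tfrac12a^2\big)+O(B_\parallel^4).
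$$

Reference [4] found that both resistivities increase with $B_\parallel$. At weak field, that increase must come from the finite spacer or from the approximate screening, which does not enforce the sum rule (8) at finite $B_\parallel$.

Finally, Eq. (5) excludes a maximum as a function of $B_\perp$ for every kernel of the form (3), with any number of subbands. No refinement of the wave functions, screening or impurity distribution within this theory can reproduce the observed maximum. Its explanation requires effects omitted from (2), and we do not identify them here.

## IV. Conclusions

For remote impurities, the resistivity of a heterojunction in a tilted field is given by the explicit series (13). It includes RPA screening in the actual parallel field, applies to any number of subbands, and has an error bound uniform in the perpendicular field.

For one subband in a weak parallel field, the magnetoresistance has a single Lorentzian line shape for any spacer. For remote donors its amplitude is fixed by $\partial\bar z/\partial n$. Its anisotropy first appears at fourth order and has the sign of $C_{21}C_*$. In the triangular-well model, this criterion reproduces the sign calculated for donors and gives the range of substrate-side scattering over which the observed sign appears. Samples with controlled doping on both sides of the electron layer would test this prediction.
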